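# A short proof of the Darvas–Lempert theorem on weak geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas and Lempert showed that the weak geodesic between two smooth Kähler potentials can fail to have a continuous complex Hessian. We give an elementary proof of their theorem. The obstruction comes from the sub-mean value inequality on a single disc, a piece of a parabola.

## 1. Introduction

Let $(X,\omega_0)$ be a connected compact Kähler manifold of dimension $m>0$. Its space of Kähler potentials
$$\mathcal H=\{v\in C^\infty(X):\omega_0+i\partial\bar\partial v>0\}$$
carries a Riemannian metric introduced by Mabuchi [M]. Semmes [S] and Donaldson [D1] rewrote the geodesic equation of this metric as a Monge–Ampère equation. Put $S=\{s\in\mathbb C:0<\operatorname{Im}s<1\}$, write $t=\operatorname{Im}s$ throughout, and let $\omega$ be the pullback of $\omega_0$ to $\overline S\times X$. A weak geodesic from $0$ to $v\in\mathcal H$ is a continuous $u:\overline S\times X\to\mathbb R$ that is $\omega$-plurisubharmonic (that is, $\omega+i\partial\bar\partial u\ge0$) and satisfies
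$$
(\omega+i\partial\bar\partial u)^{m+1}=0,\qquad u(s,x)=u(it,x),\qquad u(0,\cdot)=0,\quad u(i,\cdot)=v.\tag{1.1}
$$
The power is taken in the sense of Bedford and Taylor [BT].

By work of Chen [C], complemented by Błocki [Bł], there is always a solution with bounded $\partial\bar\partial u$. Chu, Tosatti and Weinkove [CTW] proved that it is $C^{1,1}$. In the other direction, Lempert and Vivas [LV] found potentials that no smooth geodesic joins, and Darvas and Lempert then showed that even continuity of $\partial\bar\partial u$ can fail. For a complex manifold $Z$, with or without boundary, let $C^{\partial\bar\partial}(Z)$ consist of those $w\in C(Z)$ whose current $\partial\bar\partial w$ agrees in the interior with a form continuous on all of $Z$. We denote the coefficients of that form by $w_{z_j\bar z_k}$.

**Theorem 1.1** ([DL, Theorem 1.1]). *Let $g$ be a holomorphic isometry of $(X,\omega_0)$ that satisfies $g^2=\mathrm{id}_X$ and has an isolated fixed point. Then for some $v\in\mathcal H$ with $g^*v=v$, no $\omega$-plurisubharmonic $u\in C^{\partial\bar\partial}(\overline S\times X)$ solves (1.1).*

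As in [DL], the proof produces a nonempty open set of such $v$ among the $g$-invariant potentials.

We keep the two stages of [DL]: a regular solution is linear in $t$ over the fixed point, and this linearity restricts the Hessian of $v$ there. Both stages become simpler.

For the first stage, [DL] follows Bedford and Fornæss [BF] and studies the curvature of a degenerate metric on a normal bundle and on its determinant. We borrow the circle averages and exponential weights of that argument, but apply them to one null vector. The midpoint inequality for a convex function then suffices.

The main change is in the second stage. There [DL] tests $u$ on graphs over the strip, which requires the Poisson kernel of $S$, a family of nearly extremal functions, and the asymptotics of three integrals. We test $u$ on the disc
$$\zeta\mapsto\big(i(1-\zeta^2)/2,\ r\zeta\xi\big),$$
which is branched over the strip, and only have to average a trigonometric polynomial. This loses a factor $2$ in the Hessian estimate. The loss does not affect the theorem, and Remark 3.3 removes it.

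The disc was suggested by Kiselman's minimum principle [K], as applied to geodesics in [DR], although the proof does not use that principle. Curves branched over the time variable also occur in work of Guo and Sheng [GS]. Following Xiao and Yao [XY], they treat a different question, the degeneration of the Kähler form along a weak geodesic.

## 2. Generalities

We write $\langle f(\zeta)\rangle=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta$ for the mean over the unit circle.

Let $w$ be a real function of class $C^{\partial\bar\partial}$ on an open subset of $\mathbb C^n$. Its mollifications $w_k$ satisfy $w_k\to w$ and $\partial\bar\partial w_k\to\partial\bar\partial w$ locally uniformly. Hence $\partial\bar\partial$ commutes with restriction of $w$ to complex affine subspaces. If $w$ is plurisubharmonic, the same approximation shows that the Bedford–Taylor power of $i\partial\bar\partial w$ is the pointwise one.

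Green's formula also passes from $w_k$ to $w$. With $L_w(y;\xi)=\sum w_{z_j\bar z_k}(y)\xi_j\bar\xi_k$, it gives, as $r\to0$,
$$
\begin{aligned}
\langle w(y+r\zeta\xi)\rangle-w(y)&=\frac{2r^2}{\pi}\int_{|\zeta|<1}L_w(y+r\zeta\xi;\xi)\log\frac1{|\zeta|}\,dA(\zeta)\\
&=r^2L_w(y;\xi)+o(r^2).
\end{aligned}\tag{2.1}
$$
In particular, $i\partial\bar\partial w\ge0$ at a local minimum of $w$.

The next proposition is standard. Its proof is the usual maximum principle argument, cf. [D1, Lemma 6] and [LV, Proposition 2.3].

**Proposition 2.1.** *Let $v\in\mathcal H$, and let $u\in C^{\partial\bar\partial}(\overline S\times X)$ be an $\omega$-plurisubharmonic solution of (1.1). Then $u(s,x)\le t\,v(x)$, and $u$ is the only such solution.*

*Proof.* The function $u(\cdot,x)$ is subharmonic and depends only on $t$, so it is convex in $t$. This gives the inequality.

Let $u'$ be another such solution and let $0<\varepsilon<1$. The function $w=u-(1-\varepsilon)u'-\varepsilon t^2$ is independent of $\operatorname{Re}s$, so it attains a minimum on $\overline S\times X$. At an interior minimum we would have
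$$\omega+i\partial\bar\partial u\ge(1-\varepsilon)(\omega+i\partial\bar\partial u')+\varepsilon(\omega+i\partial\bar\partial t^2)>0,$$
contrary to (1.1). So the minimum lies on the boundary, where $w=\varepsilon(u-t^2)$. Letting $\varepsilon\to0$ gives $u\ge u'$, and exchanging $u$ and $u'$ gives equality. ∎

## 3. The proof of Theorem 1.1

Let $x_0$ be an isolated fixed point of $g$. We first linearize $g$ by Cartan's averaging. Take holomorphic coordinates $y$ centered at $x_0$, and let $A$ be the Jacobian matrix of $g$ there, so that $A^2=I$. Then $z=(y+A\,(y\circ g))/2$ are also coordinates, and $z\circ g=Az$. Since the fixed point is isolated, $1$ is not an eigenvalue of $A$, and so $A=-I$.

Fix a small ball $V$ about $0=x_0$ in these coordinates. On $V$ we have $g(z)=-z$ and $\omega_0=i\partial\bar\partial\rho$ for some smooth real $\rho$.

**Proposition 3.1.** *If $u$ and $v$ are as in Proposition 2.1 and $g^*v=v$, then $u(s,0)=t\,v(0)$ for all $s\in\overline S$.*

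*Proof.* The function $U(s,z)=\rho(z)+u(s,z)$ is plurisubharmonic on $S\times V$. The matrix
$$H(t)=\big(U_{z_j\bar z_k}(it,0)\big)_{j,k=1}^m$$
is therefore positive semidefinite, and it is continuous in $t\in[0,1]$. As $t\to0$, the functions $u(it,\cdot)$ tend to $0$ uniformly, so $u_{z_j\bar z_k}(it,\cdot)\to0$ as distributions. By continuity $u_{z_j\bar z_k}(0,\cdot)=0$, and hence $H(0)=(\rho_{z_j\bar z_k}(0))$ is positive definite.

Since $u(s,g(x))$ is also a solution, uniqueness gives $u(s,-z)=u(s,z)$. The mixed derivatives $U_{s\bar z_j}=u_{s\bar z_j}$ are thus odd in $z$ and vanish at $z=0$. At these points the Monge–Ampère equation reads
$$u_{s\bar s}(s,0)\,\det H(t)=0.\tag{3.1}$$
So $u(it,0)$ is affine in $t$ on every interval where $H$ is nonsingular. It remains to show that $H$ is nonsingular on $(0,1)$.

If not, let $T\in(0,1)$ be the first time at which $H$ is singular. Choose $\xi\ne0$ so that $h(t)=\sum H_{jk}(t)\xi_j\bar\xi_k$ vanishes at $T$. Then $h(T/2)>0$, and by (3.1) $U(it,0)$ is affine on $[0,T]$.

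Fix $c>0$. For small $r>0$ the function
$$s\mapsto\big\langle U(s,re^{-ics}\zeta\xi)\big\rangle=\big\langle U(it,re^{ct}\zeta\xi)\big\rangle$$
is an average of subharmonic functions and depends only on $t$. Hence it is convex in $t$. By (2.1),
$$e^{2ct}h(t)=\lim_{r\to0}\frac{\langle U(it,re^{ct}\zeta\xi)\rangle-U(it,0)}{r^2},\qquad 0<t\le T.$$
Thus $e^{2ct}h(t)$ is convex on $(0,T]$, and by continuity on $[0,T]$. As $h(T)=0$, the midpoint inequality gives $e^{cT}h(T/2)\le h(0)/2$. This is false for large $c$. ∎

**Lemma 3.2.** *Let $v\in C^\infty(V)$ be real and even. Let $u$ be a continuous $\omega$-plurisubharmonic function on $\overline S\times V$ such that $u(s,z)\le t\,v(z)$, with equality when $z=0$. For $\xi\in\mathbb C^m$ put*
$$a=L_\rho(0;\xi),\qquad p=L_v(0;\xi),\qquad q=\sum v_{z_jz_k}(0)\xi_j\xi_k.$$
*Then*
$$|q|\le4a+2p.\tag{3.2}$$

*Proof.* After multiplying $\xi$ by a unimodular number we may assume $q\ge0$. The map $\sigma(\zeta)=i(1-\zeta^2)/2$ sends the open unit disc into $S$, because $\operatorname{Im}\sigma=(1-\operatorname{Re}\zeta^2)/2$. For small $r>0$, the function $\rho(r\zeta\xi)+u(\sigma(\zeta),r\zeta\xi)$ is therefore subharmonic in the disc and continuous on its closure. The sub-mean value inequality and the hypothesis on $u$ give
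$$\rho(0)+\frac{v(0)}2\le\langle\rho(r\zeta\xi)\rangle+\Big\langle\frac{1-\operatorname{Re}\zeta^2}{2}\,v(r\zeta\xi)\Big\rangle.$$
For $\zeta=e^{i\theta}$ we have $\operatorname{Re}\zeta^2=\cos2\theta$, and by Taylor's formula
$$v(r\zeta\xi)=v(0)+r^2(p+q\cos2\theta)+o(r^2).$$
Together with (2.1) for $\rho$, this yields $0\le r^2(a+p/2-q/4)+o(r^2)$, which proves (3.2). ∎

*Proof of Theorem 1.1.* Suppose $v\in\mathcal H$ is $g$-invariant and (1.1) has an $\omega$-plurisubharmonic solution in $C^{\partial\bar\partial}(\overline S\times X)$. By Propositions 2.1 and 3.1, Lemma 3.2 applies, so (3.2) holds for every $\xi$. It therefore suffices to find an invariant $v\in\mathcal H$ that violates (3.2). Violating it is an open condition on $v$.

We use the logarithmic cutoff of [D2, Lemma 8] and [LV, Lemma 3.3]. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Take $\xi=(1,0,\dots,0)$, so that $a=\rho_{z_1\bar z_1}(0)>0$. For small $\varepsilon>0$ set
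$$v=5a\,\chi(\varepsilon\log|z|)\operatorname{Re}z_1^2\quad\text{on }V,\qquad v=0\quad\text{on }X\setminus V.$$
This function equals $5a\operatorname{Re}z_1^2$ near $0$, and it is smooth and $g$-invariant.

The first and second derivatives of $\chi(\varepsilon\log|z|)$ are $O(\varepsilon/|z|)$ and $O(\varepsilon/|z|^2)$, while $\partial\bar\partial\operatorname{Re}z_1^2=0$. Hence $\partial\bar\partial v=O(\varepsilon)$ uniformly, and $v\in\mathcal H$ for small $\varepsilon$. For this $v$ we have $p=0$ and $q=5a>4a$, so (3.2) fails. ∎

**Remark 3.3.** Although the theorem does not need it, other branched discs improve (3.2) to the sharp bound $|q|\le2a+p$ of [DL, Lemma 3.2]. Again assume $q\ge0$. Every smooth function $\tau$ from the circle to $(0,1)$ is the boundary value of $\operatorname{Im}\sigma$ for a holomorphic disc $\sigma$ in $S$, continuous up to the boundary. Let $f$ be holomorphic near the closed unit disc, with $f(0)=0$. The proof of Lemma 3.2, applied to the disc $(\sigma,rf\xi)$, gives
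$$0\le\big\langle a|f|^2+\tau\,(p|f|^2+q\operatorname{Re}f^2)\big\rangle.$$
By approximation this holds for every measurable $\tau$ with values in $[0,1]$.

Take $f=\zeta(1+\lambda\zeta^4)^{-1/2}$ with $0<\lambda<1$, and let $\tau$ be the indicator function of $\{\operatorname{Re}f^2<0\}$. Since $f^2(i\zeta)=-f^2(\zeta)$, we obtain
$$q\,\langle|\operatorname{Re}f^2|\rangle\le(2a+p)\langle|f|^2\rangle.$$
As $\lambda\to1$ we have $\langle|f|^2\rangle\to\infty$, whereas
$$\langle|\operatorname{Im}f^2|\rangle\le(1-\lambda)\langle|1+\lambda\zeta^4|^{-2}\rangle=\frac1{1+\lambda}.$$
Thus $\langle|\operatorname{Re}f^2|\rangle/\langle|f|^2\rangle\to1$, and $q\le2a+p$.
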